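\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\newcommand{\A}{\mathcal{A}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}_{CP}}
\newcommand{\Kb}{\bar K^0}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{Tr}}

\begin{document}

\title{\bf\Large Exact Sum Rules for CP Violation in
$B_c\to BK^0+B\Kb\to B\pi^\pm e^\mp\nu_e$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the CP asymmetries in $B_c\to BK^0+B\Kb\to B\pi^\pm e^\mp\nu_e$ decays
without assuming factorization or equal strong phases for the Cabibbo-favored and
doubly Cabibbo-suppressed amplitudes. We derive sum rules, exact in the amplitude
ratio and in $\epsilon$, that fix the CP-odd rates in terms of CP-even rates of the
same decay. For suitable windows of the kaon decay time $t$, both hadronic parameters
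cancel in a single ratio $\R$ of event counts. The Standard Model gives
$\R=1.22\pm0.02$ for $t>0.30\,\tau_S$ and $\R=(2.57\pm0.04)\times10^{-3}$ for
$0.32\,\tau_S<t<3\,\tau_S$. In the presence of matter, we show that two control
channels determine the $B_c^-$ distribution from the $B_c^+$ distribution, with no
hadronic input and no model of the detector. These results also hold for $D^+$,
$D_s^+$ and charmed baryon decays. In factorization we find
$\A_{CP}^{pm}=+3.7\times10^{-4}$, which corrects the sign of the existing estimate.
At $t\simeq0.16\,\tau_S$ the interference part of $\A_{CP}^{mp}$ has no Cabibbo
suppression and reaches $-1.9\times10^{-2}$. A lower bound on the sample size shows,
however, that at the factorization rate LHCb cannot establish $\A_{CP}^{pm}\neq0$ in
these $B_c$ decays.
\end{abstract}
\newpage

\section{Introduction}
\label{sec:intro}

The Cabibbo-Kobayashi-Maskawa (CKM) matrix~\cite{CKM} describes CP violation in the
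quark sector of the Standard Model (SM) with one phase. Testing this description in
charm decays is hard. CP violation has been observed there~\cite{LHCb19}, but its
interpretation depends on hadronic matrix elements that cannot yet be calculated
reliably. Predictions from which these matrix elements cancel are therefore valuable.

In charm decays to a neutral kaon, a Cabibbo-favored (CF) and a doubly
Cabibbo-suppressed (DCS) amplitude interfere~\cite{Bigi}, and $K^0-\Kb$ mixing
supplies CP violation~\cite{Lipkin,Azimov,Amorim,Grossman}. Wang, Yu and Li~\cite{WYL}
identified an asymmetry that requires both ingredients. It depends on the modulus $r$
and the strong phase $\delta$ of the DCS/CF ratio. The recent predictions of Lai and
Wang~\cite{Lai} take these parameters from a global fit of topological amplitudes.
Detector material adds a further asymmetry~\cite{Ko}. The LHCb collaboration has now
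treated all these effects together, using a material map and constraints on $r$ and
$\delta$~\cite{LHCb26}. For semileptonic kaon decays, Pakhlov and Popov~\cite{Pakhlov}
showed how to fit $\delta$ from the decay-time distribution, and Song
et al.~\cite{Song} evaluated the CP asymmetries of $D^0\to\pi^0K(\to\pi\ell\nu)$ in
the U-spin limit.

Cheng, Weng, Fan and Wang~\cite{Cheng} considered the decays
$B_c\to BK^0+B\Kb\to B\pi^\pm e^\mp\nu_e$. They assumed factorization, equal strong
phases and propagation in vacuum, and integrated over all kaon decay times. They
obtained $\A_{CP}^{pm}=(-3.36\pm0.05)\times10^{-4}$, dominated by the CF-DCS
interference, and concluded that it may be marginally observable at the LHC.

In this paper we remove these assumptions. Our two main results are exact SM
predictions that contain neither $r$ nor $\delta$. The first, Eqs.~(\ref{det}) and
(\ref{ratio}), fixes the CP asymmetries in vacuum from CP-even rates. The second,
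Eq.~(\ref{transfer}), holds in an arbitrary detector. We are not aware of either in
the literature. We also correct the values and the event estimates of
Ref.~\cite{Cheng}. Section~\ref{sec:rates} gives the decay rates.
Section~\ref{sec:asym} derives the asymmetries and the sum rules.
Section~\ref{sec:num} contains the numerical results and the bound on the sample size,
and section~\ref{sec:concl} concludes.

\section{Decay rates of the $B_c\to BK^0+B\Kb\to B\pi^\pm e^\mp\nu_e$ decays}
\label{sec:rates}

At first order in $G_F$ the decays are induced by
\begin{equation}
\mathcal H_{\rm eff}=\frac{G_F}{\sqrt2}
\left[V_{cs}^*V_{ud}\,O_F+V_{cd}^*V_{us}\,O_D\right]+\text{h.c.},
\label{ham}
\end{equation}
where $O_F=C_1(\bar sc)_{V-A}(\bar ud)_{V-A}+C_2(\bar uc)_{V-A}(\bar sd)_{V-A}$, and
$O_D$ follows from $d\leftrightarrow s$. We choose $CP|K^0\rangle=-|\Kb\rangle$ and
define
\begin{equation}
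r_{wf}e^{i\phi}=-\frac{V_{cd}^*V_{us}}{V_{cs}^*V_{ud}},\qquad
h\equiv re^{i\delta}=r_{wf}\,
\frac{\langle B^+K^0|O_D|B_c^+\rangle}{\langle B^+\Kb|O_F|B_c^+\rangle}.
\end{equation}
CP invariance of the strong interaction gives
\begin{equation}
\frac{A(B_c^+\to B^+K^0)}{A(B_c^+\to B^+\Kb)}=-he^{i\phi},\qquad
\frac{A(B_c^-\to B^-\Kb)}{A(B_c^-\to B^-K^0)}=-he^{-i\phi},
\label{amps}
\end{equation}
and the two CF decays have the same branching ratio $\Br_F$. We leave the complex
number $h$ arbitrary. Factorization and U-spin symmetry each give $h=+r_{wf}$, whereas
the formulas of Ref.~\cite{Cheng} correspond to $h=-r_{wf}$
(Appendix~\ref{app:sign}).

We use the Wigner-Weisskopf description of the kaon, with CPT invariance and the
$\Delta S=\Delta Q$ rule. In our convention
$|K_{S,L}\rangle=p|K^0\rangle\mp q|\Kb\rangle$, so that in vacuum
\begin{gather}
|K^0(t)\rangle=g_+|K^0\rangle+\frac qp\,g_-|\Kb\rangle,\qquad
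|\Kb(t)\rangle=g_+|\Kb\rangle+\frac pq\,g_-|K^0\rangle,\label{evol}\\
g_\pm=\tfrac12\left(e^{-im_Lt-\Gamma_Lt/2}\pm e^{-im_St-\Gamma_St/2}\right).
\end{gather}
Let $\Delta m=m_L-m_S$, $\Gamma=(\Gamma_S+\Gamma_L)/2$,
$\Delta\Gamma=\Gamma_S-\Gamma_L$, $\tau_S=1/\Gamma_S$, and
\begin{equation}
f_\pm=e^{-\Gamma_Lt}\pm e^{-\Gamma_St},\qquad
f_c=e^{-\Gamma t}\cos\Delta mt,\qquad f_s=e^{-\Gamma t}\sin\Delta mt .
\end{equation}
Then
\begin{equation}
|g_+|^2+|g_-|^2=\tfrac12f_+,\qquad |g_+|^2-|g_-|^2=f_c,\qquad
G\equiv g_-g_+^*=\tfrac14f_--\tfrac i2f_s .
\label{gg}
\end{equation}

The phases $\phi$ and $\arg(q/p)$ depend on the phase of the $s$ quark field. They
enter the rates only through the invariant $\omega=\omega_R+i\omega_I$ defined by
\begin{equation}
e^{-\omega}=e^{i\phi}\,\frac qp .
\end{equation}
The parameter $\epsilon$ measured in $K\to(\pi\pi)_{I=0}$ satisfies
$q/p=e^{2i\xi_0}(1-\epsilon)/(1+\epsilon)$, where $\xi_0$ is the weak phase of the
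amplitude $A_0$ of $K^0\to(\pi\pi)_{I=0}$~\cite{Branco}. Hence
\begin{equation}
\omega=2\,\mathrm{artanh}\,\epsilon-i(\phi+2\xi_0).
\label{omega}
\end{equation}
We shall also use
\begin{equation}
\delta_L=\tanh\omega_R=\frac{|p|^2-|q|^2}{|p|^2+|q|^2},\qquad
T=\frac{\tan\omega_I}{\tanh\omega_R}.
\end{equation}
Here $\delta_L$ is the semileptonic charge asymmetry of the $K_L$.

Let $\sigma$ be the charge of the $B_c$ meson and $\ell$ the charge of the lepton from
the kaon. The differential branching ratio is $\Br_F\Gamma_eR_{\sigma\ell}(t)$, where
$\Gamma_e=\Gamma(K^0\to\pi^-e^+\nu_e)=\Gamma_S\Br(K_S\to\pi^\pm e^\mp\nu_e)$.
Equations~(\ref{amps}) and (\ref{evol}) give
\begin{equation}
\begin{aligned}
R_{+-}&=|g_+-he^{-\omega}g_-|^2,&\qquad R_{-+}&=|g_+-he^{\omega}g_-|^2,\\
R_{++}&=|e^{\omega}g_--hg_+|^2,&\qquad R_{--}&=|e^{-\omega}g_--hg_+|^2 .
\end{aligned}
\label{rates}
\end{equation}
This is the usual cascade formalism~\cite{Azimov,Amorim,Pakhlov}, written so that CP
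acts as $\omega\to-\omega$. We call the first line right-sign and the second
wrong-sign.

The rates are linear in $1$, $h$, $h^*$ and $r^2$. If several recoil states are
summed, for example $B$ and $B^*$, then $h$ and $r^2$ are replaced by their averages
weighted with the CF rate, and $|h|\le r$. Sections~\ref{sec:sum} and \ref{sec:det}
never use $|h|=r$. They therefore apply to such samples, and to any other non-mixing
hadron whose decay to a neutral kaon proceeds through Eq.~(\ref{ham}).

\section{The asymmetries in $B_c\to B\pi^\pm e^\mp\nu_e$ decays}
\label{sec:asym}

In the first two subsections the kaon propagates in vacuum, the $B^\pm$ decay used as
a tag conserves CP, and the acceptance $F(t)\ge0$ is charge symmetric but otherwise
arbitrary. We write $\langle X\rangle=\int_0^\infty F(t)X(t)\,dt$.

\subsection{Exact expressions for the CP asymmetries}
\label{sec:exact}

We form two CP-even combinations $S$, $Q$ and two CP-odd combinations $P$, $L$:
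\begin{equation}
\begin{aligned}
S&=R_{+-}+R_{-+}+R_{++}+R_{--},&\qquad P&=R_{+-}+R_{++}-R_{-+}-R_{--},\\
Q&=R_{+-}+R_{-+}-R_{++}-R_{--},&\qquad L&=R_{-+}+R_{++}-R_{+-}-R_{--}.
\end{aligned}
\end{equation}
Thus $Q$ is the excess of right-sign over wrong-sign events, $P$ that of $B_c^+$ over
$B_c^-$, and $L$ that of $e^+$ over $e^-$. The four asymmetries of Ref.~\cite{Cheng}
are
\begin{equation}
\A_{CP}^{pm}=\frac{\langle P-L\rangle}{\langle S+Q\rangle},\quad
\A_{CP}^{mp}=\frac{\langle P+L\rangle}{\langle S-Q\rangle},\quad
\A_{CP}^{pp}=\frac{\langle P+Q\rangle}{\langle S-L\rangle},\quad
\A_{CP}^{mm}=\frac{\langle P-Q\rangle}{\langle S+L\rangle}.
\label{four}
\end{equation}
The first two compare the right-sign and the wrong-sign decays with their CP
conjugates. With $r_g=\langle|g_-|^2\rangle/\langle|g_+|^2\rangle$ and
$s=\langle G\rangle/\langle|g_+|^2\rangle$, expanding Eq.~(\ref{rates}) gives
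\begin{align}
\A_{CP}^{pm}&=\frac{-r^2r_g\sinh2\omega_R+2\,\re(hs\sinh\omega)}
{1+r^2r_g\cosh2\omega_R-2\,\re(hs\cosh\omega)},\label{apm}\\
\A_{CP}^{mp}&=\frac{r_g\sinh2\omega_R-2\,\re(h^*s\sinh\omega)}
{r^2+r_g\cosh2\omega_R-2\,\re(h^*s\cosh\omega)}.\label{amp}
\end{align}
In each numerator the first term is the mixing part. The second is the interference
part, which we denote by $\A_{int}$. It is the sum of the terms called direct and
interference in Ref.~\cite{Cheng}; only this sum is rephasing invariant. For $h=0$ one
has $\A_{CP}^{pm}=0$, and $\A_{CP}^{mp}$ equals the Kabir asymmetry
$\tanh2\omega_R$~\cite{Kabir}.

After integration over all times the interference parts are of order $r|\omega|$. The
factor $r$ is absent for wrong-sign decays at early times, where the DCS amplitude and
the CF amplitude followed by mixing have the same size. At a fixed time,
$s=\tanh\mu t$ and $r_g=|s|^2$, with
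\begin{equation}
\mu=\tfrac14\Delta\Gamma-\tfrac i2\Delta m=|\mu|e^{-i\phi_{SW}},\qquad
\tan\phi_{SW}=2\Delta m/\Delta\Gamma .
\end{equation}
Put $y=|\mu|t/r$ and $\vartheta=\delta+\phi_{SW}$. For fixed $y$ and
$\cos\vartheta\ne1$, and up to corrections of order $|\omega|r^2$ and $|\omega|^3$,
Eq.~(\ref{amp}) becomes
\begin{equation}
\A_{CP}^{mp}(t)=\frac{2\omega_Ry^2-2|\omega|\,y\cos(\arg\omega-\vartheta)}
{1-2y\cos\vartheta+y^2}.
\label{early}
\end{equation}
The interference part is extremal at $y=1$, where its value does not depend on $r$:
\begin{equation}
\A_{int}^{mp}\big(t=r/|\mu|\big)
=-|\omega|\,\frac{\cos(\arg\omega-\vartheta)}{1-\cos\vartheta}.
\label{peak}
\end{equation}
In this region the $r^2$ term of the denominator, which is omitted in the analogous
expressions of Ref.~\cite{Song}, is of leading order.

\subsection{Sum rules between the CP-odd and CP-even rates}
\label{sec:sum}

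We now eliminate $h$. For a given lepton charge $\ell=\pm$, let $\Delta_\ell$ and
$\Sigma_\ell$ be the difference and the sum of the right-sign and wrong-sign rates.
From Eq.~(\ref{rates}),
\begin{align}
e^{-\ell\omega_R}\Delta_\ell&=(1-r^2)
\left(e^{-\ell\omega_R}|g_+|^2-e^{\ell\omega_R}|g_-|^2\right)
+4\,\im h\;\im\!\left(e^{i\ell\omega_I}G\right),\label{del}\\
e^{-\ell\omega_R}\Sigma_\ell&=(1+r^2)
\left(e^{-\ell\omega_R}|g_+|^2+e^{\ell\omega_R}|g_-|^2\right)
-4\,\re h\;\re\!\left(e^{i\ell\omega_I}G\right).\label{sig}
\end{align}
By definition $\Delta_\ell=(Q-\ell P)/2$ and $\Sigma_\ell=(S+\ell L)/2$. In each
equation we add and subtract the two values of $\ell$, divide by $\cosh\omega_R$ and
insert Eq.~(\ref{gg}). With the abbreviations
\begin{equation}
u=1-r^2,\qquad u'=1+r^2,\qquad v'+iv=\frac{2\cos\omega_I}{\cosh\omega_R}\,h ,
\end{equation}
the result is
\begin{align}
Q+\delta_LP&=2\,(uf_c-vf_s),&
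P+\delta_LQ&=\delta_L\,(uf_+-Tvf_-),\label{id1}\\
S-\delta_LL&=u'f_+-v'f_-,&
L-\delta_LS&=-2\delta_L\,(u'f_c+Tv'f_s).\label{id2}
\end{align}
No expansion has been made. In each line the same two hadronic numbers appear in the
CP-even relation on the left and in the CP-odd relation on the right.

Let $I_j=\langle f_j\rangle$ for $j=+,-,c,s$. Let labels $a$ and $b$ denote integrals
over two disjoint intervals in $[0,\pi/\Delta m]$, with $a$ the earlier one. Then, for
every acceptance and every $h$,
\begin{equation}
\begin{vmatrix}
\langle P+\delta_LQ\rangle&\delta_LI_+&\delta_LTI_-\\
\langle Q+\delta_LP\rangle_a&2I_c^a&2I_s^a\\
\langle Q+\delta_LP\rangle_b&2I_c^b&2I_s^b
\end{vmatrix}=0,\qquad
\begin{vmatrix}
\langle L-\delta_LS\rangle&-2\delta_LI_c&2\delta_LTI_s\\
\langle S-\delta_LL\rangle_a&I_+^a&I_-^a\\
\langle S-\delta_LL\rangle_b&I_+^b&I_-^b
\end{vmatrix}=0.
\label{det}
\end{equation}
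Indeed, the first column is $u$ (or $u'$) times the second minus $v$ (or $v'$) times
the third. Both equations can be solved for their upper left entry, because
\begin{align}
I_c^aI_s^b-I_s^aI_c^b&=\int_a\!dt\int_b\!dt'\,
e^{-\Gamma(t+t')}\sin\Delta m(t'-t)>0,\\
I_+^aI_-^b-I_-^aI_+^b&=4\int_a\!dt\int_b\!dt'\,
e^{-\Gamma(t+t')}\sinh\tfrac12\Delta\Gamma(t'-t)>0 .
\end{align}
Thus $\langle P\rangle$ and $\langle L\rangle$, and with them all the asymmetries in
Eq.~(\ref{four}), follow from kaon constants and measured rates. These rates are CP
even apart from the terms $\delta_LP$ and $\delta_LL$, which are of second order in CP
violation.

For suitable acceptances the sample need not be subdivided at all.
Equation~(\ref{id1}) gives
\begin{equation}
\frac{\langle P+\delta_LQ\rangle}{\langle Q+\delta_LP\rangle}
=\frac{\delta_L}{2}\,\frac{uI_+-TvI_-}{uI_c-vI_s}.
\label{mob}
\end{equation}
For $I_c\neq0$, the right side is independent of $h$ if and only if
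\begin{equation}
T\,I_-I_c=I_+I_s .
\label{match}
\end{equation}
This is one condition on $F$, and it contains only kaon and CKM parameters. When it
holds, the ratio of the CP-odd to the CP-even excess is
\begin{equation}
\boxed{\;\R\equiv\frac{\langle P\rangle}{\langle Q\rangle}
=\frac{k-\delta_L}{1-k\,\delta_L},\qquad k=\frac{\delta_LI_+}{2I_c}\;}
\label{ratio}
\end{equation}
for all $r$ and $\delta$. Both hadronic parameters cancel in one ratio of the four
event counts.

The fully integrated observables of Ref.~\cite{Cheng} come close to satisfying
Eq.~(\ref{match}). For $F=1$,
\begin{equation}
I_+=\frac{2\Gamma}{\Gamma_L\Gamma_S},\qquad
I_-=\frac{\Delta\Gamma}{\Gamma_L\Gamma_S},\qquad
I_c+iI_s=\frac{\Gamma+i\Delta m}{\Gamma^2+\Delta m^2},
\label{full}
\end{equation}
and Eq.~(\ref{match}) reads $T=\tan\phi_{SW}$. The Bell-Steinberger
relation~\cite{BS,Branco}, saturated by the $(\pi\pi)_{I=0}$ state, gives
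$\arg\epsilon=\phi_{SW}$. By Eq.~(\ref{omega}), to first order in CP violation,
\begin{equation}
T-\tan\phi_{SW}=-(\phi+2\xi_0)/\delta_L .
\end{equation}
Unitarity therefore enforces the cancellation, except for the direct CP-violating
phase $\phi+2\xi_0$. A lower cut $t>t_0$ rotates $I_c+iI_s$ by the angle
$\Delta m\,t_0$, and $t_0$ can be chosen to compensate this phase exactly.

A new weak phase $\Delta\phi$ between the two amplitudes shifts $\omega_I$ by
$-\Delta\phi$. To first order it changes $\langle P\rangle$ by $\Delta\phi\,vI_-$ and
$\langle L\rangle$ by $2\Delta\phi\,v'I_s$. Since $v\propto\sin\delta$ and
$v'\propto\cos\delta$, at least one of the sum rules (\ref{det}) is violated whatever
the strong phase is.

\subsection{The relation between the $B_c^+$ and $B_c^-$ yields in an arbitrary
detector}
\label{sec:det}

Regeneration and charge-dependent efficiencies modify Eq.~(\ref{rates}). We now derive
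a relation that survives them. In the basis $(-e^{i\phi}|K^0\rangle,|\Kb\rangle)$, the
states produced according to Eq.~(\ref{amps}) are, up to overall phases,
$\psi_+=(h,1)^T$ and $\psi_-=(1,h)^T$. Their density matrices are
\begin{equation}
\rho=\begin{pmatrix}r^2&h\\h^*&1\end{pmatrix},\qquad
\bar\rho=X\rho X,\qquad X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\label{rho}
\end{equation}
In the SM $\phi$ is the same in every channel, and so is this basis.

Let $b$ label the bins of the kaon measurement, for example the lepton charge and the
decay length. Other kaon decay modes may be included. By the linearity of quantum
mechanics, the expected signal yields for $B_c^+$ and $B_c^-$ are
\begin{equation}
N_b=n\,\tr(E_b\rho),\qquad \bar N_b=\bar n\,\tr(E_b\bar\rho),
\label{povm}
\end{equation}
with positive semidefinite $2\times2$ matrices $E_b$. These matrices contain mixing,
decay, coherent and incoherent regeneration, absorption, efficiency and
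misidentification. We treat them as unknown. The factors $n$ and $\bar n$ contain the
production rate and the efficiency for the recoiling particles.

Take two control channels $j=1,2$, with states $\rho_j$ and $\bar\rho_j=X\rho_jX$,
factors $n_j,\bar n_j$, and vectors of yields $N^{(j)},\bar N^{(j)}$. We make two
assumptions.
\begin{enumerate}
\item Equation~(\ref{povm}) holds for all samples with the same $E_b$. This requires
that the samples be weighted to a common distribution of kaon momentum and production
point, and that the recoil efficiency factorize.
\item The four vectors $N^{(1)},\bar N^{(1)},N^{(2)},\bar N^{(2)}$ are linearly
independent. This can be checked on the data.
\end{enumerate}
The second assumption holds exactly when the $E_b$ span the Hermitian $2\times2$
matrices and the four control states are linearly independent. In terms of Pauli
matrices,
\begin{equation}
\rho+\bar\rho=(1+r^2)\mathbf 1+2\,\re h\;\sigma_1,\qquad
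\rho-\bar\rho=-(1-r^2)\sigma_3-2\,\im h\;\sigma_2,
\end{equation}
so the states are independent if and only if
\begin{equation}
(1+r_1^2)\,\re h_2\ne(1+r_2^2)\,\re h_1,\qquad
(1-r_1^2)\,\im h_2\ne(1-r_2^2)\,\im h_1 .
\label{indep}
\end{equation}
An example is a flavor-pure source such as $D^+\to K^+\Kb$, for which $h_1=0$,
together with $D^+\to\pi^+K^0+\pi^+\Kb$, provided $\sin2\delta_2\ne0$.

The Hermitian $2\times2$ matrices form a real space of dimension four, so the control
states are a basis. There are unique real numbers $c_j,\bar c_j$ such that
\begin{equation}
n\rho=\sum_{j}\left(c_jn_j\rho_j+\bar c_j\bar n_j\bar\rho_j\right).
\label{expand}
\end{equation}
Taking the trace with each $E_b$ gives
\begin{equation}
N=\sum_j\left(c_jN^{(j)}+\bar c_j\bar N^{(j)}\right).
\label{fit}
\end{equation}
By the second assumption, this equation determines $c_j$ and $\bar c_j$ from yields
alone. Now multiply Eq.~(\ref{expand}) by $X$ on both sides, which exchanges every
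state with its conjugate, and take the traces again. With $a=n/\bar n$ and
$a_j=n_j/\bar n_j$, we obtain
\begin{equation}
\boxed{\;a\,\bar N=\sum_j\left(c_j\,a_j\,\bar N^{(j)}
+\bar c_j\,a_j^{-1}N^{(j)}\right).\;}
\label{transfer}
\end{equation}
For symmetric production and tagging, $a=a_j=1$. One then expands the $B_c^+$
distribution in the control distributions and exchanges each of them with its charge
conjugate. The result is the $B_c^-$ distribution, so every raw asymmetry is predicted
bin by bin. No value of $h$, $h_j$, $\epsilon$ or $\phi$ and no material map is used.

The ratios $a$ and $a_j$ can be eliminated too. Expand the measured $B_c^-$ yields as
$\bar N=\sum_j(d_jN^{(j)}+\bar d_j\bar N^{(j)})$. Equation~(\ref{transfer}) gives
$a^2d_j\bar d_j=c_j\bar c_j$ for both $j$, and hence
\begin{equation}
c_1\bar c_1\,d_2\bar d_2=c_2\bar c_2\,d_1\bar d_1 .
\label{null}
\end{equation}

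Expanding the data of an unknown state in the data of probe states is known in quantum
optics as data-pattern tomography~\cite{Rehacek}. There the probe states are known.
Here they are unknown, and we use only that they are related in pairs by a common $X$.
The following remarks delimit the result.
\begin{enumerate}
\item Since the $E_b$ span the space, Eq.~(\ref{transfer}) is equivalent to
$\bar\rho=X\rho X$. If the weak phase of the $B_c$ decay differs from that of the
controls by $\Delta\phi$, then $(\bar\rho-X\rho X)_{12}=2ih^*\sin\Delta\phi$, and the
relation fails for every $\delta$. A phase common to all three channels can be
absorbed in the $E_b$, so no detector-independent relation can test it.
\item One control channel is not enough in general. If
$\rho_1,\bar\rho_1,\rho,\bar\rho$ are independent, there is a Hermitian matrix $Y$
orthogonal to the first three with $\tr(Y\bar\rho)\ne0$. Adding a small multiple of
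$Y$ to a positive definite $E_b$ changes $\bar N_b$ and none of the other yields.
\item The relations hold for expected yields. Their statistical precision worsens as
the control distributions approach linear dependence. We have not estimated it for a
particular detector.
\end{enumerate}

\section{Numerical calculation}
\label{sec:num}

\subsection{Input parameters}

For a direct comparison we adopt the inputs of Ref.~\cite{Cheng}, which give
\begin{equation}
\begin{aligned}
&\Delta m/\Gamma_S=0.47395,&&\Gamma_L/\Gamma_S=1.7508\times10^{-3},\\
&\re\epsilon=(1.66\pm0.02)\times10^{-3},\quad&&\im\epsilon=(1.57\pm0.02)\times10^{-3},\\
&r_{wf}=0.0534,&&\phi=-6.42\times10^{-4},\\
&\Gamma_e/\Gamma_S=7.14\times10^{-4},&&\Br_F=4.54\times10^{-3}.
\end{aligned}
\end{equation}
The value of $\Br_F$ follows from the factorized amplitude of that reference and does
not enter any asymmetry. The lattice result
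$\im A_0=-6.98(0.62)(1.44)\times10^{-11}$~GeV and the measured
$\re A_0=3.3201\times10^{-7}$~GeV~\cite{RBC} give $\xi_0=(-2.1\pm0.5)\times10^{-4}$.
This phase is set to zero in Refs.~\cite{WYL,Lai,Cheng}, although $2\xi_0$ is
comparable to $\phi$. We obtain
\begin{equation}
\omega_R=(3.32\pm0.04)\times10^{-3},\qquad
\omega_I=(4.20\pm0.10)\times10^{-3},\qquad T=1.265\pm0.034,
\end{equation}
so that $|\omega|=5.35\times10^{-3}$ and $\arg\omega=51.7^\circ$, while
$\phi_{SW}=43.5^\circ$ and $|\mu|=0.344\,\Gamma_S$. All numbers below follow by
substitution in the closed formulas.

\subsection{The numerical results of the branching ratios}

The charge-averaged branching ratios are $\Br_F\Gamma_e\langle S\pm Q\rangle/4$. For
$F=1$ and $h=r_{wf}$, with the $10\%$ parametric error of Ref.~\cite{Cheng},
\begin{equation}
\begin{aligned}
\Br(B_c^\pm\to B^\pm\pi^\pm e^\mp\nu_e)&=(4.2\pm0.4)\times10^{-4},\\
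\Br(B_c^\pm\to B^\pm\pi^\mp e^\pm\nu_e)&=(4.1\pm0.4)\times10^{-4}.
\end{aligned}
\end{equation}
They are $19\%$ below the earlier values, because the interference in the $K_L$
component is destructive. The neutral kaons used by LHCb in Ref.~\cite{LHCb26} have
$t<3\tau_S$. In that range the two branching ratios are $5.0\times10^{-6}$ and
$1.0\times10^{-6}$.

\subsection{The numerical results of the CP asymmetries}

Table~\ref{tab} follows from Eqs.~(\ref{four}), (\ref{id1}), (\ref{id2}) and
(\ref{full}).

\begin{table}[ht]
\centering
\caption{\label{tab}\small Central values of the asymmetries for $F=1$ and $r=r_{wf}$.
Factorization and U-spin symmetry correspond to $\delta=0$.}
\vspace{0.2cm}
\begin{tabular}{c|c|c|c|c|c}
\hline
$\delta$&$10^4\A_{CP}^{pm}$&$10^3\A_{CP}^{mp}$&$10^3\A_{CP}^{pp}$&
$10^4\A_{CP}^{mm}$&$\langle P\rangle/\langle Q\rangle$\\
\hline
$0$&$+3.73$&$7.01$&$7.79$&$-4.03$&$0.90$\\
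$+45^\circ$&$-0.89$&$6.55$&$6.90$&$-4.46$&$0.88$\\
$-45^\circ$&$+5.88$&$7.23$&$8.15$&$-3.32$&$0.92$\\
$180^\circ$&$-3.36$&$6.30$&$6.29$&$-3.25$&$0.90$\\
\hline
Ref.~\cite{Cheng}&$-3.36$&$6.30$&$6.29$&$-3.24$&\\
\hline
\end{tabular}
\end{table}

We draw the following conclusions.
\begin{enumerate}
\item The values of Ref.~\cite{Cheng} are reproduced at $\delta=180^\circ$. Under the
physical assumption of that paper, $\delta=0$, the asymmetry $\A_{CP}^{pm}$ has the
opposite sign, and the other three change by $11\%$ to $24\%$.

\item $\A_{CP}^{pm}$ depends strongly on the strong phase. For $t\gg\tau_S$ and to
first order in $\omega$, Eq.~(\ref{apm}) reduces to $2\,\re[\omega h/(1-h)]$. As
$\delta$ varies, this covers the interval with endpoints
$2(r^2\omega_R\pm r|\omega|)/(1-r^2)$, that is, from $-5.5\times10^{-4}$ to
$+5.9\times10^{-4}$. We do not calculate the U-spin breaking that determines $\delta$.

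\item The ratio $\R$ has no such uncertainty. Two windows that satisfy
Eq.~(\ref{match}), with their integrals in units of $\tau_S$, are
\begin{center}
\begin{tabular}{c|cccc|c}
\hline
window&$I_+$&$I_-$&$I_c$&$I_s$&$\R$\\
\hline
$t>0.30\,\tau_S$&$571.6$&$570.1$&$0.776$&$0.977$&$1.22\pm0.02$\\
$0.32\,\tau_S<t<3\,\tau_S$&$3.349$&$1.996$&$0.943$&$0.710$&
$(2.57\pm0.04)\times10^{-3}$\\
\hline
\end{tabular}
\end{center}
The errors come mainly from $\delta_L$. The error of $T$ allows a small violation of
Eq.~(\ref{match}), which changes $\R$ by at most about $0.5\%$ for $r=r_{wf}$. The
first value is of order one because $\langle Q\rangle/\langle S\rangle$ is itself only
about $3\times10^{-3}$ in that window.

\item In the first window, Eq.~(\ref{id2}) shows that
$\langle L\rangle/\langle S\rangle$ differs from $\delta_L(1-2I_c/I_+)$ by less than
$6\times10^{-6}$ for all $\delta$ and all $r\le0.1$. To this accuracy,
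\begin{equation}
\A_{CP}^{pm}=\frac{\R\,\langle Q\rangle-\delta_L(1-2I_c/I_+)\,\langle S\rangle}
{\langle S\rangle+\langle Q\rangle}.
\end{equation}
One CP-even ratio thus fixes $\A_{CP}^{pm}$. The remaining hadronic uncertainty is
about a hundred times smaller than that in point 2.

\item At late times $P/S\simeq\delta_L(u-Tv)/(u'-v')$. To first order in $r$ and
$\epsilon$, and for $\xi_0=0$, this is the $K_L$ asymmetry of Ref.~\cite{Lai}, with
$r_fe^{i\delta_f}=-h$. Its numerator is opposite to that of the time-integrated
$\pi^+\pi^-$ asymmetry~\cite{WYL,Lai}. In the first window
$I_s/I_c=0.997\,T$, so $\langle Q\rangle$ measures the same combination $u-Tv$. For
$D^+$ and $D_s^+$ decays, a CP-even count can therefore replace the global fit in
these numerators.

\item For $h=r_{wf}$, Eq.~(\ref{peak}) gives $\A_{int}^{mp}=-1.9\times10^{-2}$ at
$t=0.16\,\tau_S$. This is about 60 times the time-integrated interference asymmetries
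of Ref.~\cite{Cheng}. The total asymmetry (\ref{early}) has a minimum of
$-8.9\times10^{-3}$ at $0.12\,\tau_S$ and changes sign at $0.25\,\tau_S$. Few events
lie in this region: the wrong-sign branching ratio for $t<0.2\,\tau_S$ is
$1.1\times10^{-9}$.
\end{enumerate}

\subsection{The number of $B_c$ events needed}

A small asymmetry $\A$ measured with $n$ events has variance $1/n$, so a $3\sigma$
observation needs $n=9/\A^2$. For $\A_{CP}^{pm}=3.73\times10^{-4}$ this is
$6.5\times10^7$ reconstructed events. The estimates of Ref.~\cite{Cheng} contain $|\A|$
in place of $\A^2$, and for $\A_{CP}^{pm}$ they are too small by a factor of about
$3000$.

A time-dependent analysis can do better than counting, but the gain is limited. Let
$N_{B_c}$ be the number of $B_c^\pm$ mesons produced, and $\epsilon_B$ the fraction of
$B^\pm$ decays reconstructed. In Appendix~\ref{app:bound} we show that any analysis of
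$\pi e\nu_e$ decays with $t<t_{up}$ that establishes $\A_{CP}^{pm}\ne0$ at $3\sigma$,
with probability at least one half, requires
\begin{equation}
\epsilon_BN_{B_c}\ \ge\
\frac{0.62}{\Br_F\,r^2\,(e^{|\omega|}-1)^2\,\Gamma_e\,t_{up}} .
\label{bound}
\end{equation}
This holds for every strong phase and any detector material. For $t_{up}=3\tau_S$ and
the inputs above, the right side is $8\times10^{11}$. The tag modes listed in
Ref.~\cite{Cheng} add up to $3\%$ per lepton flavor. Even with both flavors and
perfect efficiency, one therefore needs $N_{B_c}>10^{13}$. For comparison, a
production cross section of $1\,\mu$b and $300\,\mathrm{fb}^{-1}$ would give
$3\times10^{11}$.

\section{Conclusions}
\label{sec:concl}

We have obtained the CP asymmetries of
$B_c\to BK^0+B\Kb\to B\pi^\pm e^\mp\nu_e$ decays for arbitrary hadronic amplitudes and
arbitrary decay-time acceptance. The asymmetry $\A_{CP}^{pm}$ can have either sign,
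depending on the strong phase. In factorization it equals $+3.7\times10^{-4}$, and the
interference part of $\A_{CP}^{mp}$ reaches $-1.9\times10^{-2}$ at early times.

The hadronic parameters can be eliminated exactly. In vacuum the CP-odd rates follow
from the CP-even ones, and for suitable time windows the ratio $\R$ depends only on
kaon and CKM parameters. In an arbitrary detector, two control channels determine the
$B_c^-$ distribution from the $B_c^+$ distribution, and one relation remains even when
the production asymmetries are unknown.

Unless the DCS branching ratio is far above its factorization value, LHCb will not have
enough $B_c$ mesons to establish $\A_{CP}^{pm}\neq0$ in these decays. The sum rules
apply unchanged to $D^+$, $D_s^+$ and $\Lambda_c^+$ decays, where the samples are much
larger, and Eq.~(\ref{transfer}) also covers the $\pi^+\pi^-$ mode of the kaon.

\appendix
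\numberwithin{equation}{section}

\section{The sign of the amplitude ratio}
\label{app:sign}

To fix the sign we may neglect CP violation and take a real CKM matrix. Consider
\begin{equation}
J_\pm^\mu=\bar s\gamma^\mu\gamma_5d\pm\bar d\gamma^\mu\gamma_5s .
\end{equation}
Charge conjugation maps $J_\pm$ to $\pm J_\pm$. The pseudoscalar created by $J_+$
therefore has $CP=-1$ and is the $K_L$, while $J_-$ creates the $K_S$. Choose the
phases of $K^0$ and $\Kb$ so that their decay constants are equal. Then
$K_L\propto K^0+\Kb$, which is the convention of Eq.~(\ref{evol}).

With equal decay constants the factorized matrix elements of $O_F$ and $O_D$ are equal.
The same is true without factorization if $m_d=m_s$. The exchange $d\leftrightarrow s$
is then a symmetry which leaves $B_c^+$ and $B^+$ unchanged, and interchanges $O_F$
with $O_D$ and $\Kb$ with $K^0$. In both cases $h=+r_{wf}$, and
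\begin{equation}
\frac{\Gamma(B_c^+\to B^+K_L)}{\Gamma(B_c^+\to B^+K_S)}
=\left(\frac{1-r_{wf}}{1+r_{wf}}\right)^2=0.81 .
\end{equation}
This is the sign found by Bigi and Yamamoto for $D^0\to K_{L,S}\pi^0$~\cite{Bigi}. The
measured branching ratios of those decays, $(0.976\pm0.032)\%$ and
$(1.240\pm0.022)\%$ as quoted in Ref.~\cite{Lai}, have the ratio $0.79\pm0.03$. The
opposite sign would give $1.24$.

Reference~\cite{Cheng} also takes equal decay constants. However, it uses
Eq.~(\ref{evol}) with $g_-\to-g_-$ and $q/p\simeq1$, for which $K_L\propto K^0-\Kb$.
The two choices belong to different phase conventions, and combining them amounts to
$h\to-h$ in Eq.~(\ref{rates}). That the amplitude ratio must change sign with the
convention is also pointed out in Ref.~\cite{Lai}.

\section{The lower bound on the number of events}
\label{app:bound}

Consider the hypothesis $H_0$ in which $h$ is replaced by $he^{\omega}$ for $B_c^+$ and
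by $he^{-\omega}$ for $B_c^-$. By Eq.~(\ref{rates}) it gives $\A_{CP}^{pm}=0$ and
$\A_{CP}^{mp}=\tanh2\omega_R$ at all times, as if there were no DCS amplitude. An
analysis that establishes $\A_{CP}^{pm}\ne0$ must reject $H_0$. The initial states
$\psi_\sigma$ of the SM and $\psi_\sigma^0$ of $H_0$ satisfy
\begin{equation}
\|\psi_\sigma-\psi_\sigma^0\|=r\,|e^{\sigma\omega}-1|\le r\,(e^{|\omega|}-1).
\end{equation}

The counts are independent Poisson variables with means
$m_{\sigma b}=n_\sigma\|E_b^{1/2}\psi_\sigma\|^2$, where
$n_++n_-=\epsilon_BN_{B_c}\Br_F$, and likewise $m^0_{\sigma b}$ under $H_0$. The total
$\pi e\nu_e$ decay rate is $\Gamma_e$ times the survival probability of the kaon,
which is at most one in any material. Hence $\sum_bE_b\le\Gamma_et_{up}\mathbf 1$. The
triangle inequality gives
\begin{align}
Z\equiv\sum_{\sigma,b}\left(\sqrt{m_{\sigma b}}-\sqrt{m^0_{\sigma b}}\right)^2
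&\le\sum_{\sigma,b}n_\sigma\left\|E_b^{1/2}(\psi_\sigma-\psi_\sigma^0)\right\|^2
\nonumber\\
&\le\epsilon_BN_{B_c}\,\Br_F\,\Gamma_et_{up}\,r^2(e^{|\omega|}-1)^2 .
\label{hell}
\end{align}
This holds for arbitrarily fine bins. A background common to both hypotheses can only
reduce $Z$.

The last step is the standard two-hypothesis argument based on the Bhattacharyya
overlap~\cite{Bhat}. Summing the Poisson series shows that the probabilities $w$ and
$w^0$ of the complete set of counts satisfy $\sum\sqrt{w\,w^0}=e^{-Z/2}$. Suppose a
test rejects $H_0$ with probability $\alpha\le1.35\times10^{-3}$ when $H_0$ is true,
and with probability $\beta\ge1/2$ in the SM. The Cauchy-Schwarz inequality, applied to
the rejection region and to its complement, gives
\begin{equation}
e^{-Z/2}\le\sqrt{\alpha\beta}+\sqrt{(1-\alpha)(1-\beta)}\le0.733 .
\end{equation}
Thus $Z\ge0.62$, which together with Eq.~(\ref{hell}) proves Eq.~(\ref{bound}).

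\end{document}
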